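\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}

\title[Orthogonal Polynomials of Growing Degree]
{Orthogonal Polynomials of Growing Degree\\
and Fluctuations of Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

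\begin{document}

\begin{abstract}
Kusalik, Mingo and Speicher diagonalized the fluctuations of independent complex Wishart matrices by traces of products of shifted Chebyshev polynomials. We show that these traces remain asymptotically independent and Gaussian up to total degree $d_N$ if and only if $d_N=o(N^{1/3}\log N)$. The number of factors may grow with $N$, and the result extends to non-Gaussian complex entries with a finite fourth moment.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_1,\dots,G_p$ be independent $M\times N$ matrices whose entries are independent copies of $\xi/\sqrt N$, and put $X_i=G_i^*G_i$. If $\xi$ is a standard complex Gaussian variable, the $X_i$ are complex Wishart matrices. We study the fluctuations of traces of polynomials in the $X_i$ when $M$ and $N$ grow proportionally.

For one matrix, Jonsson \cite{jon} proved that the fluctuations are Gaussian, and Cabanal-Duvillard \cite{cd} found that their covariance is diagonalized by shifted Chebyshev polynomials $\Gamma_m$ of the first kind. For several matrices, Mingo and Nica \cite{mn} expressed the covariance through annular non-crossing permutations. Kusalik, Mingo and Speicher \cite{kms} then diagonalized it. With $\Pi_m$ the orthogonal polynomials of the Marchenko--Pastur law, their main theorem says that the traces
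\begin{equation}\label{traces}
\Tr\Gamma_m(X_i)\qquad\text{and}\qquad
\Tr\big(\Pi_{m_1}(X_{i_1})\cdots\Pi_{m_k}(X_{i_k})\big),
\end{equation}
with $k\ge2$ and $i_1,\dots,i_k$ cyclically alternating, are asymptotically independent and Gaussian. There the entries are Gaussian and the polynomials do not depend on $N$.

Both restrictions have since been relaxed in related problems. For one matrix and a fixed test function a finite fourth moment is enough (Bai and Silverstein \cite{bs}, Najim and Yao \cite{ny}). The Chebyshev diagonalization has been extended to dependent entries \cite{fls} and to overlapping matrices \cite{kar}. Munoz George and Tseng \cite{mt} computed the $1/N$ correction to fixed mixed moments for non-Gaussian entries. Test functions depending on $N$ are treated by Li, Schnelli and Xu \cite{lsx} for one matrix, on mesoscopic scales up to the edge, and by Reker \cite{rek} for products of a fixed number of functions of Wigner matrices. See also Collins and Nagatsu \cite{cn} for smooth multi-matrix statistics, and Davis \cite{dav} for words of growing length in Haar unitaries.

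At degree $N^{1/3}$ a Chebyshev polynomial begins to resolve individual eigenvalues at the edge. Traces of polynomials of the second kind then have non-Gaussian limits governed by the Airy process; see Feldheim and Sodin \cite{fs} and Zhang \cite{zh}. One might expect the theorem of \cite{kms} to stop there. It goes further, and we find its exact range.

\medskip\noindent{\bf Theorem}\ {\it
Suppose that $\E\xi=\E\xi^2=0$, $\E|\xi|^2=1$ and $\E|\xi|^4<\infty$. The normalized traces \eqref{traces} of total degree at most $d_N$, taken up to rotation and reversal, are asymptotically independent and Gaussian if and only if
$$d_N=o(N^{1/3}\log N).$$
The law of $\xi$ affects only the limiting variance of $\Tr\Gamma_1(X_i)$ and the limiting mean of $\Tr\Gamma_2(X_i)$.}
\medskip

The precise statement is Theorem \ref{mt}. The number of factors, their degrees and their order may all depend on $N$, and the fourth moment condition is necessary. We know of no earlier determination of this threshold, even for one Gaussian matrix.

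The logarithm has a simple source. An eigenvalue at distance $xN^{-2/3}$ beyond the edge contributes about $\exp(CmN^{-1/3}\sqrt x)$ to the Chebyshev trace of degree $m$. This has to be compared with the Gaussian fluctuation $\sqrt m\approx N^{1/6}$. The difficulty is to prove a bound of this strength for an arbitrary word in several matrices. Our moment estimate loses a factor $\exp(Cm^2N^{-2/3})$, which near the threshold exceeds every power of $N$.

The proof has three steps. First, for Gaussian entries, we cut a word into cells of length $N^{1/3}$ and let the matrices follow an Ornstein--Uhlenbeck process. Four norms of the subwords satisfy a closed system of inequalities. This yields a recursion of Catalan type, whose solution grows only exponentially in the number of cells (Section \ref{long}). Second, we integrate by parts at a letter near which the word has no short period, and gain a power of $N$ (Section \ref{gauss}). Third, we pass to general entries using a cutoff that controls its own derivatives (Section \ref{general}).

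Several of the tools are borrowed. Wick products appear in this context in \cite{kms}, and Lemma \ref{moments} is a several-matrix relative of the bounds in \cite{fs}. The use of a flow, closed by H\"older-type inequalities and followed by a comparison, is modelled on the zigzag method for resolvent chains; see Cipolloni, Erd\H os and Henheik \cite{ceh}. The interpolation and self-consistent comparison in Section \ref{general} follow Knowles and Yin \cite{ky}. Our treatment of third moments is a variant of the unmatched index argument; see Schnelli and Xu \cite{sx}.

\section{Notation}

The number $p$ is fixed. The complex random variable $\xi$ does not depend on $N$ and satisfies
\begin{equation}\label{hyp}
\E\xi=\E\xi^2=0,\qquad \E|\xi|^2=1,\qquad \kappa:=\E|\xi|^4-2<\infty .
\end{equation}
We write $c=M/N$ and assume that $c\to c_\infty\in(0,\infty)$. Put
$$\ell=\lceil N^{1/3}\rceil,\qquad \nu=\sqrt{MN}\asymp\ell^3,\qquad \tr=\nu^{-1}\Tr .$$
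The operator norm is $\|\cdot\|$, and $\|\cdot\|_2$, $\|\cdot\|_4$ are un-normalized Schatten norms. For a function $f$ on a finite set, $\la f\ra_q$ is its $L^q$ norm for the uniform probability measure.

Constants $C$ may depend on fixed parameters, but never on $N$ or on the words considered. We always take $N$ large. We fix a smooth $\chi_0:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\section{Shifted Chebyshev Polynomials and Wishart Matrices}

Define $C_m(z+z^{-1})=z^m+z^{-m}$ and $S_m(z+z^{-1})=\sum_{i=0}^m z^{m-2i}$, with $S_{-1}=0$. With $u=(x-1-c)/\sqrt c$, the polynomials of \cite{kms} are
\begin{gather*}
\Pi_m(x)=c^{m/2}\big(S_m(u)+c^{-1/2}S_{m-1}(u)\big),\\
\Gamma_1(x)=x-c,\qquad \Gamma_m(x)=c^{m/2}C_m(u)+(-1)^m(c-1)\quad(m\ge2).
\end{gather*}

A \emph{pattern} $P$ is a list $(m_1,i_1),\dots,(m_k,i_k)$ with $m_r\ge1$ and $1\le i_r\le p$. If $k\ge2$ we require that cyclically adjacent $i_r$ differ. The \emph{degree} of $P$ is $m=m_1+\dots+m_k$. Let $\sigma=m$ if $k=1$; otherwise let $\sigma$ be the number of cyclic shifts that fix the list. We denote by $\mathsf S_P$ the corresponding trace in \eqref{traces} divided by $\sqrt{\sigma c^m}$.

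Rotating $P$ does not change $\mathsf S_P$, and reversing $P$ conjugates it. Patterns related by these operations are \emph{equivalent}. Let $\zeta_P$ be a standard real Gaussian variable if the reversal of $P$ is a rotation of $P$, and a standard complex Gaussian variable otherwise. We make two exceptions, both for $k=1$:
$$\zeta_P\sim\mathcal N(0,1+\kappa)\ \text{ if } m=1,\qquad
\zeta_P\sim\mathcal N(\kappa/\sqrt2,1)\ \text{ if } m=2 .$$
For inequivalent patterns the $\zeta_P$ are taken independent.

\begin{theorem}\label{mt}
Assume \eqref{hyp}, and let $d_N$ be positive integers.
\begin{enumerate}
\item Suppose $d_N=o(N^{1/3}\log N)$. Fix $n$, and for each $N$ choose pairwise inequivalent patterns $P_1,\dots,P_n$ of degree at most $d_N$. Then the L\'evy--Prokhorov distance between the laws of $(\mathsf S_{P_1},\dots,\mathsf S_{P_n})$ and $(\zeta_{P_1},\dots,\zeta_{P_n})$ tends to $0$.
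\item Otherwise there are $m_N\le d_N$ for which the sequence
$\Tr\Gamma_{m_N}(X_1)/\sqrt{m_Nc^{m_N}}$ is not tight.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) The variable $c^{-1/2}\Tr\Gamma_1(X_1)$ is $\nu^{-1}$ times a sum of $\nu^2$ independent copies of $|\xi|^2-1$. By the converse of the classical central limit theorem, the condition $\E|\xi|^4<\infty$ cannot be dropped.

(ii) In \cite{kms} the polynomials are formed with $c_\infty$, and $M-c_\infty N$ is assumed to converge. For fixed patterns this changes the coefficients by $O(1/N)$ and shifts the limits by constants. Using $c=M/N$ makes that assumption unnecessary.
\end{remark}

\section{Wick Products}

Consider the star graph with centre $0$ and leaves $1,\dots,p$. The \emph{letter} $i$ is the edge from leaf $i$ to the centre, and $\bar\imath$ is the opposite edge. Place $\mathbb C^N$ at the centre and $\mathbb C^M$ at each leaf. We regard $Y_i=c^{-1/4}G_i$ and $Y_{\bar\imath}=Y_i^*$ as block matrices on the direct sum. The entries of $Y_i$ are copies of $\xi/\sqrt\nu$.

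A \emph{word} $w=e_1\cdots e_n$ is a walk in this graph. Its length is $|w|=n$ and its reversal is $\bar w=\bar e_n\cdots\bar e_1$. There is an empty word at each vertex. A \emph{factor} is a block of consecutive letters. We write $w_{<r}$, $w_{>r}$ and $w_{(r,r')}$ for the factors before $e_r$, after $e_r$, and strictly between $e_r$ and $e_{r'}$. If $w$ is closed, put $w^r=w_{>r}w_{<r}$.

Let $\lambda(e)$ be the dimension at the terminal vertex of $e$ divided by $\nu$, and extend $\lambda$ multiplicatively to words. Then $\lambda(w)\in\{1,c^{1/2},c^{-1/2}\}$, and $\lambda(w)=1$ for closed $w$.

\begin{definition}
The \emph{Wick product} $W(w)$ is the sum, over all sets of disjoint adjacent pairs $e\bar e$ in $w$, of the product $Y_{e_1}\cdots Y_{e_n}$ with each chosen pair replaced by $-\lambda(e)$. An empty product is the projection onto the space at the relevant vertex.

Put $t(w)=\Tr W(w)$ if $w$ is non-empty, and $t(w)=0$ if $w$ is empty. For closed $w$ put $T(w)=t(w)-\lambda(e)t(w')$ if $w=\bar ew'e$, and $T(w)=t(w)$ if $w$ is not of this form.
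\end{definition}

Clearly $W(w)^*=W(\bar w)$, and $t(w)=0$ unless $w$ is closed. For $|w|\ge4$, $T(w)$ is the sum of traces obtained by allowing cyclically adjacent pairs, while $T(e\bar e)=\Tr Y_eY_{\bar e}-\nu$. Hence $T$ is invariant under rotation.

We have $W(uv)=W(u)W(v)$ unless $u=u'e$ and $v=\bar ev'$, in which case
\begin{equation}\label{cut}
W(uv)=W(u)W(v)-\lambda(e)W(u')W(v').
\end{equation}
Iterating this identity and the definition of $T$ gives
\begin{align}
W(u)W(v)&=\sum_{u=u'z,\ v=\bar zv'}\lambda(z)W(u'v'),\label{prod}\\
t(w)&=\sum_{w=\bar zw'z}\lambda(z)T(w').\label{tail}
\end{align}
We write $w^{(i)}$ for the word $w'$ in \eqref{tail} with $|z|=i$.

For non-empty closed words let $\la w,u\ra$ be the number of rotations of $u$ equal to $\bar w$, and put $\sigma(w)=\la w,\bar w\ra$. Thus $\la w,u\ra$ is $0$ or $\sigma(w)$, and the least period of the cyclic word $w$ is $|w|/\sigma(w)$.

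\begin{lemma}\label{ident}
For a pattern $P$ let $w=(\bar\imath_1i_1)^{m_1}\cdots(\bar\imath_ki_k)^{m_k}$. Then $\mathsf S_P=T(w)/\sqrt{\sigma(w)}$.
\end{lemma}

\begin{proof}
Clearly $\sigma(w)=\sigma$. Put $W_m=W((\bar\imath i)^m)$. Then $W_1=c^{-1/2}(X_i-c)$, and \eqref{prod} gives $W_1W_m=W_{m+1}+c^{-1/2}W_m+W_{m-1}$ for $m\ge1$. Hence $W_m=c^{-m/2}\Pi_m(X_i)$. This settles the case $k\ge2$, since no pair $e\bar e$ straddles two blocks.

Next put $\tau_m=c^{m/2}T((\bar\imath i)^m)$. Using the definition of $T$ twice we find $\tau_1=\Tr\Pi_1(X_i)$, $\tau_2+\tau_1=\Tr\Pi_2(X_i)$, and
$$\tau_m+\tau_{m-1}=\Tr(\Pi_m-c\Pi_{m-2})(X_i)\qquad(m\ge3).$$
Since $C_m=S_m-S_{m-2}$, the traces $\Tr\Gamma_m(X_i)$ satisfy the same relations.
\end{proof}

\begin{notation}\label{family}
In Sections \ref{long}--\ref{general} we fix $n$ and are given, for each $N$, non-empty closed words $w_1,\dots,w_n$ based at the centre, of length $o(\ell\log N)$. Put $\mathsf b_0=w_1^2\cdots w_n^2$ and $\mathsf b=\mathsf b_0\bar{\mathsf b}_0$. Let $\WW_k$ be the set of words that are concatenations of at most $k$ factors of $\mathsf b$. This set is closed under reversal and under taking factors, and has at most $N^k$ elements. All rotations of the $w_i$ lie in $\WW_1$.
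\end{notation}

\section{Recursion Formulas for Gaussian Entries}

In this section and the next two, $\xi$ is Gaussian. Let $H$ be an independent copy of $Y=(Y_1,\dots,Y_p)$, and let $\partial_H$ be the derivative in the direction $H$. The Ornstein--Uhlenbeck generator is $\LL=\E_H\partial_H^2-\partial_Y$. For a closed word $w=ev$ define the derivation
$$D_wF=\E_H\big[\Tr(H_eW(v))\,\partial_HF\big].$$

\begin{lemma}\label{calculus}
Let $\sum'$ denote summation over $r<r'$ with $e_{r'}=\bar e_r$. Then
\begin{gather}
\partial_HW(w)=\sum_rW(w_{<r})H_{e_r}W(w_{>r}),\quad
\partial_HT(w)=\sum_r\Tr H_{e_r}W(w^r),\label{der}\\
(\LL+|w|)W(w)=\frac2\nu{\sum}'\,t(w_{(r,r')})\,W(w_{<r})W(w_{>r'}),\label{LW}\\
(\LL+|w|)T(w)=\frac2\nu{\sum}'\,t(w_{(r,r')})\,t(w_{>r'}w_{<r}).\label{LT}
\end{gather}
If $w=ev$ is closed, and $F$ is smooth with polynomially bounded gradient, then
\begin{gather}
\E[T(w)F]=\frac1\nu\sum_{v=v_1\bar ev_2}\E[t(v_1)t(v_2)F]+\E[D_wF],\label{SD}\\
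D_wT(u)=\la w,u\ra+\frac1\nu\sum_{r:\,u_r=\bar e}\ \sum_{v=v'z,\ u^r=\bar zu'}\lambda(z)\,t(v'u').\label{DT}
\end{gather}
For each $r$ in \eqref{DT}, the roles of $v$ and $u^r$ in the inner sum may be exchanged.
\end{lemma}

\begin{proof}
A set of pairs that avoids $e_r$ splits at $e_r$, which gives \eqref{der}. For blocks $A,B$ of matching sizes,
$$\E_H[H_eAH_{\bar e}]=\tr(A)\,1,\qquad \E_H[\Tr(H_eA)\Tr(H_{\bar e}B)]=\tr(AB),$$
and all other pairings vanish. So $\E_H\partial_H^2W(w)$ is the right side of \eqref{LW} plus the terms with $r'=r+1$, namely $2\lambda(e_r)W(w_{<r})W(w_{>r+1})$. Each chosen pair lowers the degree by two, so these extra terms add up to $\partial_YW(w)-|w|W(w)$. This proves \eqref{LW}. The same argument on the circle proves \eqref{LT}, the case $|w|=2$ being immediate.

For \eqref{SD}, apply Gaussian integration by parts to $\E[\Tr(Y_eW(v))F]$. The terms in which $v_1$ or $v_2$ is empty account exactly for the difference $\Tr(Y_eW(v))-T(w)$.

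Finally $D_wT(u)=\sum_{r:u_r=\bar e}\tr(W(v)W(u^r))$. We expand this by \eqref{prod}, with the two factors in either order. An empty word appears only if $u^r=\bar v$, and then it contributes $\lambda(w)=1$.
\end{proof}

\begin{lemma}\label{moments}
For every fixed $q$ and all words with $|w|\le\ell^{4/3}$,
$$\|t(w)\|_{L^q}\le\ell\exp\big(C_q(1+|w|/\ell)^2\big).$$
\end{lemma}

\begin{proof}
Let $\ell\le m\le\ell^{3/2}$ and $L=\delta\ell^2/m\ge1$, where $\delta$ is a small constant. We claim that
\begin{equation}\label{multi}
|\E\,t(u_1)\cdots t(u_k)|\le\ell^k e^{(|u_1|+\dots+|u_k|)/L}
\quad\text{whenever }\sum_a|u_a|\le m .
\end{equation}
The lemma follows by taking $q$ even, with $q/2$ copies each of $w$ and $\bar w$.

We use induction on the total length. The claim is trivial if $k=0$ or some factor vanishes. Otherwise expand $t(u_1)$ by \eqref{tail} and apply \eqref{SD} to each $T(u_1^{(i)})$. When the derivation falls on $t(u_a)$, expand it into the $T(u_a^{(i')})$ and use \eqref{DT}. Three kinds of terms arise, and we compare each with the right side of \eqref{multi}.

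The first sum in \eqref{SD} gives terms with $k+1$ factors, shorter by at least $2i$. Their relative contribution is at most $CmL\ell/\nu$. The double sum in \eqref{DT} gives terms with $k-1$ factors, shorter by at least $2(i+i'+|z|)$. There are at most $m$ choices of $(a,r)$, so these contribute at most $CmL^3/(\nu\ell)$. The constant in \eqref{DT} gives terms with $k-2$ factors. Here $i'$ is determined by $i$, so these contribute at most
$$C\ell^{-2}\sum_a|u_1||u_a|e^{-|u_1|/L}\le CmL/\ell^2 .$$
The total is at most $C\delta$, which is less than $1$ for small $\delta$.
\end{proof}

\section{Traces of Long Words}\label{long}

Our goal in this section is the following estimate.

\begin{proposition}\label{apriori}
For fixed $k$ and $\eps>0$, with probability tending to $1$ we have $|t(w)|\le\ell N^\eps$ for all $w\in\WW_k$.
\end{proposition}

Put $h=3k$ and let $q$ be a large fixed even integer. Let $Y(s)$, $s\in\mathbb R$, be the stationary solution of
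$$dY=\sqrt{2/\ell}\,dB-\ell^{-1}Y\,ds,$$
where $B$ is a Brownian motion whose unit increments have the law of $H$. The generator of this process is $\LL/\ell$.

\begin{definition}
Cut the first $R\ell$ positions of the infinite word $\mathsf{bbb}\cdots$ into $R$ consecutive \emph{cells} of length $\ell$. A \emph{selection} is a tuple $\ba=(a_1,b_1,\dots,a_g,b_g)$ of these positions, with $g\le h$, such that
\begin{itemize}
\item $a_i\le b_i$, and $a_{i+1}$ lies in a later cell than $b_i$;
\item the letters in $\bigcup_i[a_i,b_i]$ form a walk of length at least two.
\end{itemize}
We say that $\ba$ \emph{spells} this walk, and write $w_\ba$ for the walk with its first and last letters deleted. We call $a_1,b_g$ the \emph{end} coordinates and the others the \emph{inner} coordinates.

The \emph{type} $\alpha$ of $\ba$ is the list of cells containing its coordinates. Number the cells met by $\bigcup_i[a_i,b_i]$ from $0$ to $j$. We call $j=|\alpha|$ the \emph{span}. For $0\le m\le m'\le j$, let $\alpha[m,m']$ be the type of the part of a selection running from a position in cell $m$ to a position in cell $m'$.
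\end{definition}

We choose $R\le C(1+|\mathsf b|/\ell)=o(\log N)$ so that every word in $\WW_h$ of length at least two is spelled by a selection. Note that
\begin{equation}\label{span}
(j+1-2h)\ell\le|w_\ba|\le(j+1)\ell .
\end{equation}
Note also that the inner coordinates of $\alpha[0,m]$, $\alpha[m,m']$ and $\alpha[m',j]$ partition those of $\alpha$.

\begin{notation}
For a finite family of matrices $(A_a)$, let $\rho(A_\cdot)^2$ be the operator norm of the Gram matrix $(\tr A_a^*A_{a'})$. Equivalently,
$$\rho(A_\cdot)=\sup_{|\phi|=1}\nu^{-1/2}\Big\|\sum_a\phi_aA_a\Big\|_2 .$$
Let $A=(A_\ba)$ be a family indexed by the selections of type $\alpha$, extended by zero to the whole product of cells. Freezing the inner coordinates gives an $\ell\times\ell$ array $(A_{ab})$ indexed by the end coordinates. Put
$$\mathsf N(A)=\ell^{-1}\la\Tr A_{ab}\ra_2+\ell^{-1}\big\la\|A_{ab}\|_4\big\ra_q
+\la\rho(A_{\cdot b})\ra_q+\la\rho(A_{a\cdot})\ra_q ,$$
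where in the first term the trace is replaced by $0$ if $w_\ba$ is empty. Let $\|A\|_\alpha=\la\mathsf N(A)\ra_q$, the average now being over the inner coordinates. This seminorm does not increase when the $A_\ba$ are multiplied by scalars of modulus at most $1$.

Let $W(s)$ be the family $W(w_\ba)$ evaluated at $Y(s)$, and put
$$Z_\alpha(s)=1+\|W(s)\|_\alpha,\qquad
Q_\alpha=\sum_{0\le m\le m'\le j}Z_{\alpha[0,m]}Z_{\alpha[m,m']}Z_{\alpha[m',j]} .$$
\end{notation}

\begin{lemma}\label{fixedtime}
For fixed $r$, the $L^r$ norms of $Z_\alpha(s)$ and $Q_\alpha(s)$ are at most $\exp(C(1+j)^2)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{moments} to each term of $\mathsf N$. The first is immediate. By \eqref{prod}, $\|W(w)\|_4^4$ is a constant of size $O((1+|w|)N)$ plus $O((1+|w|)^3)$ terms $t(v)$, with bounded coefficients and $|v|\le4|w|$. This bounds the second term.

For fixed $b$, different values of $a$ give words of different lengths. So by \eqref{prod} the Gram matrix of $W_{\cdot b}$ is a bounded diagonal matrix plus an error. Each entry of the error is $\nu^{-1}$ times a sum of $O((1+j)\ell)$ terms $t(v)$, and so has $L^r$ norm at most $\ell^{-1}\exp(C(1+j)^2)$. We bound the error by its Hilbert--Schmidt norm. The fourth term is symmetric to the third, and the bound for $Q_\alpha$ follows from H\"older's inequality.
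\end{proof}

In the next lemma it is essential that no power of $\ell$, and no logarithm, is lost.

\begin{lemma}\label{step}
Let $\Delta=1/(j+1)$ and $J=[s_0,s_0+\Delta]$. For $s\in J$ define $\mathcal E(s)$ by
$$e^{|w_\ba|(s-s_0)/\ell}\,W_\ba(s)=W_\ba(s_0)+\mathcal E_\ba(s).$$
Then for every stopping time $\theta$ with values in $J$,
\begin{equation}\label{stepbound}
\E\sup_{s_0\le s\le\theta}\|\mathcal E(s)\|_\alpha^q\le C\Delta^{q/2-1}\,\E\int_{s_0}^\theta Q_\alpha^q\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By It\^o's formula, \eqref{der} and \eqref{LW}, we have $d\mathcal E=A\,ds+K(dB)$, where $A$ and $K$ are described below. Both carry the factor $e^{|w_\ba|(s-s_0)/\ell}\le e$. This changes every seminorm below by at most a constant, so we omit it.

We freeze the inner coordinates. Those of the different pieces of $\alpha$ are disjoint. Hence any bound by products of the seminorms $\mathsf N$ of the pieces becomes, after averaging, a bound by products of the $Z$'s.

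\emph{The drift.} $A$ is a sum over $m\le m'$ of arrays
$$A_{ab}=\frac2{\ell\nu}\sum_{r,r'}\vartheta_{rr'}U_{ar}V_{r'b},$$
with $r$ in cell $m$ and $r'$ in cell $m'$. Here $U,\Theta,V$ are the arrays of Wick products of types $\alpha[0,m]$, $\alpha[m,m']$, $\alpha[m',j]$, and the scalars $\vartheta_{rr'}$ satisfy $\|\vartheta\|_2\le\ell^2\mathsf N(\Theta)$. Put
$$u_a=\ell^{-1}\big\la\|U_{a\cdot}\|_4\big\ra_2,\qquad v_b=\ell^{-1}\big\la\|V_{\cdot b}\|_4\big\ra_2 ,$$
so that $\la u\ra_q\le\mathsf N(U)$ and $\la v\ra_q\le\mathsf N(V)$. The inequalities of H\"older and Cauchy--Schwarz give
\begin{gather*}
\|A_{ab}\|_4\le\|A_{ab}\|_2\le C\ell\,\mathsf N(\Theta)u_av_b,\\
\rho(A_{\cdot b})\le\nu^{-1/2}\Big(\sum_a\|A_{ab}\|_2^2\Big)^{1/2}\le C\,\mathsf N(\Theta)\la u\ra_2v_b,
\end{gather*}
and similarly for $\rho(A_{a\cdot})$. For the traces, take a scalar matrix $\phi$ with $\|\phi\|_2=1$. Then
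\begin{align*}
\Big|\sum_{a,b}\phi_{ab}\Tr A_{ab}\Big|
&=\frac2\ell\Big|\sum_{r,b}\tr\Big[\Big(\sum_a\phi_{ab}U_{ar}\Big)\Big(\sum_{r'}\vartheta_{rr'}V_{r'b}\Big)\Big]\Big|\\
&\le\frac2\ell\sum_{r,b}\rho(U_{\cdot r})\,|\phi_{\cdot b}|\,\rho(V_{\cdot b})\,|\vartheta_{r\cdot}|
\le2\,\mathsf N(U)\mathsf N(V)\|\vartheta\|_2 .
\end{align*}
Altogether $\mathsf N(A)\le C\,\mathsf N(U)\mathsf N(\Theta)\mathsf N(V)$. So the full drift has $\|\cdot\|_\alpha$ at most $CQ_\alpha$, and its integral satisfies \eqref{stepbound}.

\emph{The noise coefficient.} We measure $K=K(H)$ by the seminorms
\begin{gather*}
\gamma_{ab}=\ell^{-1}\sup_{\|X\|\le1}\big(\E_H|\Tr XK_{ab}|^2\big)^{1/2},\qquad
\gamma'_{ab}=\ell^{-1}\big(\E_H\|K_{ab}\|_4^4\big)^{1/4},\\
\gamma''_b=\sup_{|\phi|=1}\Big(\nu^{-1}\E_H\Big\|\sum_a\phi_aK_{ab}\Big\|_2^2\Big)^{1/2}.
\end{gather*}
Up to the factor $\sqrt2$, $K$ is a sum over cells $m$ and letters $e$ of arrays
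$$K_{ab}=\ell^{-1/2}\sum_{r:\,e_r=e}U_{ar}H_eV_{rb},$$
where $U,V$ now have types $\alpha[0,m]$, $\alpha[m,j]$. Consider one such array. Since $\|\sum_rV_{rb}XU_{ar}\|_2\le\ell^3u_av_b\|X\|$, we have $\gamma_{ab}\le Cu_av_b$. Next,
$$\E_HK_{ab}K_{ab}^*=\frac1\ell\sum_{r,r'}\tr(V_{rb}V_{r'b}^*)U_{ar}U_{ar'}^*
\le\frac{\rho(V_{\cdot b})^2}\ell\sum_rU_{ar}U_{ar}^* ,$$
and there is a symmetric bound for $\E_HK_{ab}^*K_{ab}$. Wick's formula gives $\E_H\|K\|_4^4=\|\E_HKK^*\|_2^2+\|\E_HK^*K\|_2^2$, and so
$$\gamma'_{ab}\le u_a\,\rho(V_{\cdot b})+\rho(U_{a\cdot})\,v_b .$$
Replacing $U_{ar}$ by $\sum_a\phi_aU_{ar}$ in the same operator inequality and taking the trace gives $\gamma''_b\le\la\rho(U_{\cdot r})\ra_2\,\rho(V_{\cdot b})$. We now sum over $m$ and $e$ and average over all coordinates. For the full coefficient $K$ this gives
\begin{equation}\label{gammas}
\la\gamma\ra_q+\la\gamma'\ra_q+\la\gamma''\ra_q\le CQ_\alpha .
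\end{equation}

\emph{The martingale.} Let $\MM=\int K(dB)$, stopped at $\theta$. We use Burkholder's inequality
$$\E\sup\|\MM\|^r\le C_r\,\E\Big(\int\E_H\|K\|^2ds\Big)^{r/2}\qquad(r\ge4)$$
for Hilbert norms and for $\|\cdot\|_4$, with a constant independent of the dimension. It follows from the inequalities of Doob and H\"older and It\^o's formula, since in both cases the Hessian of $\|\cdot\|^r$ at $X$ is at most $C_r\|X\|^{r-2}\|\cdot\|^2$. Together with H\"older's inequality in time and \eqref{gammas}, it gives \eqref{stepbound} for the first two terms of $\mathsf N(\MM)$.

For the third term, It\^o's formula for the Gram matrix yields
$$\rho(\MM_{\cdot b})^2\le\int(\gamma''_b)^2ds+2\|\mathcal R\|_2,\qquad
\mathcal R_{a'a}=\int\tr(\MM_{a'b}^*\,d\MM_{ab}).$$
Put $\mu_b=\ell^{-1}\la\|\MM_{\cdot b}\|_4\ra_2$. As $\|X\|\le\|X\|_4$, the quadratic variation of $\mathcal R$ grows at rate at most
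$$\nu^{-2}\ell^2\sum_{a,a'}\gamma_{ab}^2\|\MM_{a'b}\|_4^2\le C\mu_b^2\la\gamma_{\cdot b}\ra_2^2 .$$
Therefore
$$\E\sup\|\mathcal R\|_2^{q/2}\le C\,\E\sup\mu_b^q+C\,\E\Big(\int\la\gamma_{\cdot b}\ra_2^2\,ds\Big)^{q/2}.$$
After averaging, the first term has already been estimated, and the remaining terms are covered by \eqref{gammas}. The fourth term of $\mathsf N(\MM)$ is symmetric to the third.
\end{proof}

\begin{lemma}\label{growth}
Let $Z_\alpha^*=\sup_{s\le0}e^{\max(j,1)s/2}Z_\alpha(s)$. If $q$ is large enough in terms of $h$, then $\E\max_\alpha\log Z^*_\alpha\le CR$.
\end{lemma}

\begin{proof}
By Lemmas \ref{fixedtime} and \ref{step}, the supremum of $Z_\alpha$ over a unit time interval has $L^q$ norm at most $\exp(C(1+j)^2)$. The same then holds for $Z_\alpha^*$.

Let $j_0$ be a large constant. Divide $[-j^2,0]$ into intervals $J$ of length $\Delta$. Call $\alpha$ \emph{good} if $j\ge j_0$ and the following hold, and \emph{bad} otherwise.
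\begin{itemize}
\item[(a)] $e^{js/2}Z_\alpha(s)\le1$ for $s\le-j^2$.
\item[(b)] On $[-j^2,0]$ we have $Q_\alpha\le e^{j^3}$, and $Z_{\alpha[m,m]}\le j^{1/10}$ for every $m$.
\item[(c)] $\sup_J\|\mathcal E\|_\alpha\le j^{-1/4}\sup_JQ_\alpha$ for every $J$.
\end{itemize}
By Markov's inequality, (a) or (b) fails with probability at most $Cj^{3-q/10}$. For $x\ge1$, apply \eqref{stepbound} with $\theta$ the first time in $J$ at which $Q_\alpha\ge x$, or the end of $J$ if there is none. This gives
$$\PP\Big(\sup_J\|\mathcal E\|_\alpha>\tfrac12j^{-1/4}x,\ \sup_JQ_\alpha<x\Big)\le Cj^{-q/4}.$$
Sum over the $O(j^3)$ intervals $J$ and the $O(j^3)$ dyadic $x\le2e^{j^3}$. We find that $\alpha$ is bad with probability at most $C(1+j)^{6-q/10}$. Put $\eta_\alpha=1_{\{\alpha\text{ bad}\}}\log Z_\alpha^*$. By Cauchy--Schwarz, for $q$ large,
\begin{equation}\label{eta}
\|\eta_\alpha\|_{L^{2h}}\le C(1+j)^{-2}.
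\end{equation}

Suppose now that $\alpha$ is good. Put
$$y(s)=e^{js/2}\|W(s)\|_\alpha,\qquad \widetilde Q=\sup_{-j^2\le s\le0}e^{js/2}Q_\alpha(s).$$
By \eqref{span} and (c), on each interval $J$ we have
$$y(s)\le e^{-(j/2+1-2h)(s-s_0)}y(s_0)+2j^{-1/4}\widetilde Q .$$
At the end of $J$ the first coefficient is at most $e^{-1/4}$. Starting from (a) and summing a geometric series, we get $Z_\alpha^*\le2+Cj^{-1/4}\widetilde Q$.

Let $\Sigma_\alpha$ be the sum, over all ways of cutting $\alpha$ into two or three consecutive types of positive span, of the product of their $Z^*$. Spans add under cutting, so (b) gives $\widetilde Q\le3j^{1/5}(Z_\alpha^*+\Sigma_\alpha)$. Thus
$$Z_\alpha^*\le2+Cj^{-1/20}(Z_\alpha^*+\Sigma_\alpha).$$
Since $\Sigma_\alpha\ge j-1$, we can choose $j_0$ so that
\begin{equation}\label{catalan}
Z_\alpha^*\le\Sigma_\alpha\qquad\text{for every good }\alpha .
\end{equation}

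Iterate \eqref{catalan} until only bad types remain. The resulting terms are indexed by a plane tree with fewer than $2j$ vertices and a composition of $j$, so there are at most $32^j$ of them. In each term at most $h$ of the types consist of more than one interval. The others are distinct one-interval types. Hence
$$\max_\alpha\log Z_\alpha^*\le R\log32+\sum_{\beta\text{ with one interval}}\eta_\beta+h\max_\beta\eta_\beta .$$
There are at most $R$ one-interval types of each span, and at most $CR^{2h}$ types in all. By \eqref{eta}, both random terms have expectation at most $CR$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Take $q$ so large that also $\ell^{2h/q}\le N^\eps$. Since $R=o(\log N)$, the event $\Omega_0=\{\max_\alpha Z_\alpha^*\le N^\eps\}$ has probability tending to $1$. On $\Omega_0$ we control the traces only on average over the end coordinates, and it remains to remove this average.

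Let $v\in\WW_k$ be closed and put $\psi_v(s)=\exp((|v|/2\ell+2h)|s|)$. We claim that on $\Omega_0$, at every time $s\le0$,
\begin{equation}\label{pointwise}
\big(\E_H|\partial_Ht(v)|^2\big)^{1/2}\le\ell^{3/2}N^{5\eps}\psi_v,\qquad
|(\LL+|v|)T(v)|\le\ell N^{5\eps}\psi_v .
\end{equation}
Choose a selection spelling $vvv$. Every word occurring in \eqref{der} or \eqref{LT} for $v$ is then $w_\ba$ for a part $\ba$ of this selection. The first quantity in \eqref{pointwise} is at most $\nu^{-1/2}\sum_r\|W(v_{>r})\|_4\|W(v_{<r})\|_4$. We have $\|W(w_\ba)\|_4\le\ell^{1+2h/q}Z_\alpha$, so the first bound follows from \eqref{span}.

For the second, use the parts from position $r$ to $r'$, and from $r'$ to $r+|v|$, of $vvv$. Group the pairs $(r,r')$ according to the cells of these three positions. There are at most $R^3$ groups, and in each the inner coordinates are constant. By Cauchy--Schwarz a group contributes at most $\ell^4N^{4\eps}\psi_v$ to the sum in \eqref{LT}. This proves \eqref{pointwise}.

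Now let $w\in\WW_k$ be closed. Let $\lambda_i$ be the coefficient of $T(w^{(i)})$ in \eqref{tail}. Put $t_i=\lambda_it(w^{(i)})$, with $t_i=0$ once the sum has ended. Then $\lambda_iT(w^{(i)})=t_i-t_{i+1}$. Let $I$ be the number of $w^{(i)}$ longer than $(4h+2)\ell$, so that
$$t(w)=t_I+\sum_{i<I}\lambda_iT(w^{(i)}).$$
By Lemma \ref{moments} and a union bound, $|t_I|\le\ell N^\eps$ for all $w\in\WW_k$ with probability tending to $1$. For $v=w^{(i)}$ with $i<I$, It\^o's formula gives, at time $0$,
$$T(v)=\int_{-\infty}^0e^{|v|s/\ell}\Big(\sqrt{2/\ell}\;\partial_{dB}T(v)+\ell^{-1}(\LL+|v|)T(v)\,ds\Big).$$
For $v=w^{(i)}$ with $i\le I$ and $I\ge1$ we have $e^{|v|s/\ell}\psi_v(s)\le e^{s/2}$. So on $\Omega_0$ the drift terms add up to at most $C|w|N^{5\eps}$.

In the martingale term we sum by parts:
$$\sum_{i<I}e^{(|w|-2i)s/\ell}(t_i-t_{i+1})=\sum_{i\le I}\phi_i(s)\,e^{(|w|-2i)s/\ell}\,t_i ,$$
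where $|\phi_0|,|\phi_I|\le1$ and $|\phi_i|\le2|s|/\ell$ otherwise. By \eqref{pointwise}, its quadratic variation on $\Omega_0$ is at most $\ell^2N^{11\eps}$. By the exponential martingale inequality, the probability that $\Omega_0$ holds and this term exceeds $\ell N^{6\eps}$ in modulus is at most $4\exp(-N^\eps/4)$. A union bound over $\WW_k$ finishes the proof, as $\eps$ is arbitrary.
\end{proof}

\section{Fluctuations for Gaussian Entries}\label{gauss}

\begin{lemma}\label{window}
If a two-sided infinite word has no period $\le L$, then it has a factor of length $2L+1$ with no period $\le L$.
\end{lemma}

\begin{proof}
By the theorem of Fine and Wilf \cite{fw}, a word of length at least $a+b$ with periods $a$ and $b$ has period $\gcd(a,b)$. Suppose two consecutive factors of length $2L+1$ have least periods $a,b\le L$. Their overlap has period $\gcd(a,b)$, hence so do both factors, and $a=b$. So if all factors of this length had a period $\le L$, they would have a common one.
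\end{proof}

\begin{proposition}\label{clt}
Suppose that $S=\sum_{a=1}^n\beta_aT(w_a)/\sqrt{\sigma(w_a)}$ is real-valued, with bounded coefficients $\beta_a$. Then $\E e^{\ii S}=e^{-V/2}+o(1)$, where
$$V=\sum_{a,b}\beta_a\beta_b\frac{\la w_a,w_b\ra}{\sqrt{\sigma(w_a)\sigma(w_b)}}.$$
\end{proposition}

\begin{proof}
\emph{A cutoff.} Put $\eps=1/200$, $K=2002$ and $\eps_k=\eps(1+k^2/K)$. For a large even $q$ let
$$\Phi=\sum_{k=1}^K\sum_{u\in\WW_k}\Big|\frac{t(u)}{\ell N^{\eps_k}}\Big|^q,\qquad\chi=\chi_0(\Phi).$$
By Proposition \ref{apriori}, $\PP(\chi=1)\to1$. We claim that on $\{\Phi\le2\}$,
\begin{equation}\label{closed}
|t(u)|\le2\ell N^{\eps_k}\qquad(u\in\WW_k,\ k\le K+2).
\end{equation}
Only $k>K$ needs proof. For $v\in\WW_{501}$, formula \eqref{prod} and $\eps_{1002}<3$ give $\|W(v)\|^2\le\Tr W(v)W(\bar v)\le N^4$. A word $u\in\WW_{K+2}$ is a concatenation of four such words. So \eqref{cut} gives $|t(u)|\le CN^9$, whereas $\eps_K>10$.

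For a non-empty closed $y\in\WW_1$ and a closed $u\in\WW_K$, count the terms in the double sum \eqref{DT} for $D_yT(u)$, using for each $r$ the order that gives fewer terms. Let $\ell^2\delta(y)$ be the largest count as $u$ varies. The count is at most $|u||y|$, so
\begin{equation}\label{crude}
\delta(y)\le C\ell^{-1}|y|\log N .
\end{equation}
If $u\in\WW_k$ and $k\le K$, the words $v'u'$ in \eqref{DT} lie in $\WW_{k+2}$, and $\eps_{k+2}\le\eps_k+5\eps$. Hence on $\{\Phi\le2\}$,
\begin{equation}\label{Dbounds}
\begin{gathered}
|D_yT(u)-\la y,u\ra|\le C\delta(y)N^{\eps_k+5\eps},\\
|D_y\chi|\le\big(\delta(y)+\sigma(y)/\ell\big)N^{7\eps}.
\end{gathered}
\end{equation}
For the second bound, expand $t(u)$ by \eqref{tail}, note that $\la y,u^{(i)}\ra\ne0$ for at most one $i$, and apply H\"older's inequality to $D_y\Phi$. The number of terms in $\Phi$ costs a factor $CN^{K/q}\le N^\eps$.

Apply \eqref{SD} to $y$ with $F=T(\bar y)\chi^2$. By \eqref{closed}--\eqref{Dbounds}, the number $x=\|T(y)\chi\|_{L^2}$ satisfies $x^2\le\sigma(y)+N^{8\eps}(1+x)$. Therefore
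\begin{equation}\label{Tbound}
\|T(y)\chi\|_{L^2}\le\ell^{1/2}N^\eps\qquad(y\in\WW_1\text{ closed}).
\end{equation}

\emph{The choice of a letter.} We show that each $w_a$ has a rotation $w=ev$ for which
\begin{equation}\label{gain}
\begin{gathered}
\delta(w)\le\sqrt{\sigma(w)}\,\ell^{-1/4}N^\eps,\\
\frac1\nu\sum_{v=v_1\bar ev_2}\E\big[|t(v_1)t(v_2)|\chi\big]\le\sqrt{\sigma(w)}\,\ell^{-1/4}N^{5\eps}.
\end{gathered}
\end{equation}
Let $L=\lceil\ell^{1/4}\rceil$. If the least period of $w$ is at most $L$, then $|w|\le\sqrt{L\sigma(w)|w|}\le\sqrt{\sigma(w)}\,\ell^{3/4}$. In this case \eqref{gain} follows from \eqref{closed} and \eqref{crude}.

Otherwise Lemma \ref{window} gives a factor $f$ of the periodic extension of $w$, of length $2L+1$, with no period $\le L$. Rotate $w$ so that $e$ is the middle letter of $f$. Call a position $r$ of a closed word $u$ \emph{resonant} if $\bar f$ occurs, centred at $r$, in the periodic extension of $u$. Occurrences of $\bar f$ are more than $L$ apart, so at most $|u|/L$ positions are resonant.

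At a non-resonant position, the cancellation in \eqref{DT} stops after fewer than $L$ letters on one of the two sides. So the count is at most $|u|(L+|w|/L)$, which gives the first bound in \eqref{gain}.

For the second bound take $u=w$. By \eqref{closed} the resonant positions contribute at most $C\nu^{-1}(|w|/L)\ell^2N^{4\eps}$. At a non-resonant position, the expansion \eqref{tail} of $t(v_1)$ or of $t(v_2)$ has at most $L$ terms. By \eqref{closed} and \eqref{Tbound} these positions contribute at most $C\nu^{-1}|w|L\ell^{3/2}N^{3\eps}$. This proves \eqref{gain}.

\emph{Conclusion.} Apply \eqref{SD} to these rotations with $F=e^{\ii\theta S}\chi$, for $0\le\theta\le1$. Since $\ell^{-1/4}N^{8\eps}\to0$, the bounds \eqref{Dbounds} and \eqref{gain} give
$$\E[Se^{\ii\theta S}\chi]=\ii\theta V\,\E[e^{\ii\theta S}\chi]+o(1),$$
uniformly in $\theta$. Thus $\varphi(\theta)=\E[e^{\ii\theta S}\chi]$ satisfies $\varphi'=-\theta V\varphi+o(1)$ and $\varphi(0)\to1$. The proposition follows.
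\end{proof}

\section{Entries with a Finite Fourth Moment}\label{general}

We return to a general $\xi$ satisfying \eqref{hyp}, and write $\E_{\rm G}$ for the expectation in the Gaussian case.

\begin{proposition}\label{compare}
Let $S=\beta_0+\sum_w\beta_wT(w)$ be real-valued, with $\sum_w|\beta_w|\le C$. Here $w$ runs over non-empty closed words, taken up to rotation, all of whose rotations lie in $\WW_1$. Let $a_i$ and $b_i$ be the coefficients of $T(\bar\imath i)$ and $T((\bar\imath i)^2)$. Then
$$\E e^{\ii S}=\exp\Big(\kappa\sum_{i=1}^p\big(\ii b_i-\tfrac12a_i^2\big)\Big)\,\E_{\rm G}e^{\ii S}+o(1).$$
\end{proposition}

Let $q=40$ and $\omega(v)=(1+|v|)^{5/4}$, and put
$$\Psi=\sum_{v\in\WW_1,\ |v|\ge1}\ \sum_{x,y}|\omega(v)W(v)_{xy}|^q,\qquad F=e^{\ii S}\chi_0(\Psi).$$
For an entry $g$ of one of the $Y_i$, let $\Psi_g$ be the part of $\Psi$ in which $x$ or $y$ is one of the two indices of $g$. Then $\sum_g\Psi_g\le CN\Psi$.

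\begin{lemma}\label{psi}
For Gaussian entries, $\Psi\to0$ in probability.
\end{lemma}

\begin{proof}
Let $\Omega_1$ be the event that $|t(u)|\le N^{1/2}$ for all $u\in\WW_2$. By Proposition \ref{apriori}, $\PP(\Omega_1)\to1$. On $\Omega_1$, \eqref{prod} gives $\|W(v)\|_2^2\le CN$ for $v\in\WW_1$.

Both $\Omega_1$ and the law of $Y$ are invariant under unitary changes of basis at the vertices. For independent Haar unitaries $U,U'$ of size comparable to $N$, it is standard that the entries of $UAU^*$ and $UAU'^*$ have $L^q$ norm at most $C(\|A\|_2+|\Tr A|)/N$ and $C\|A\|_2/N$ respectively. Hence
$$\E[\Psi1_{\Omega_1}]\le CN^3\big(N^{5/12+o(1)}N^{-1/2}\big)^{40}\to0 .\qedhere$$
\end{proof}

\begin{lemma}\label{derivatives}
All partial derivatives of $F$ of order at most $9$, in the entries and their conjugates, are bounded by $C$. Let $g$ be an entry of $Y_i$ and $m+m'=4$. Then $\partial_g^m\bar\partial_g^{m'}F$ equals $(4\ii b_i-2a_i^2)F$ if $m=m'=2$, and $0$ otherwise, up to an error of at most $C\Psi_g^{1/q}1_{\{\Psi\le2\}}$.
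\end{lemma}

\begin{proof}
We work on $\{\Psi\le2\}$. Let $\partial$ be a derivative of order $k$, with $1\le k\le9$. We shall use the elementary bound
\begin{equation}\label{conv}
\sum_{n_0+\dots+n_k=n}\ \prod_l(1+n_l)^{-5/4}\le C_k(1+n)^{-5/4}.
\end{equation}

By \eqref{der}, $\partial W(v)_{xy}$ is a sum over the ways of placing the $k$ differentiated entries at letters of $v$. Each term has the form
$$W(v_0)_{xx_1}W(v_1)_{y_1x_2}\cdots W(v_k)_{y_ky},$$
where $x_l,y_l$ are the indices of those entries. By \eqref{conv} and Jensen's inequality, $|\omega(v)\partial W(v)_{xy}|^q$ is at most $C$ times the sum of the products $\prod_l|\omega(v_l)W(v_l)_{\cdot\cdot}|^q$. The word $v$ is determined by the $v_l$ and the order of the entries. Therefore
$$\sum_{v,x,y}|\omega(v)\partial W(v)_{xy}|^q\le C(1+\Psi)^{k+1}\le C .$$
By the product rule and H\"older's inequality, $|\partial\Psi|\le C$.

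Suppose that $\partial$ involves only $g$ and $\bar g$. If $x$ is not an index of $g$, then $v_0$ is non-empty, so this part of the last sum is at most $C\Psi_g$. If $x$ is an index of $g$, we use instead an undifferentiated factor in the product rule; there is one because $q>9$. H\"older's inequality now gives $|\partial\Psi|\le C\Psi_g^{1/q}$.

Similarly $\partial T(w)$ is a sum of cyclic products of $k$ entries of Wick products. If $|w|>k$, one of the $k$ words is non-empty. By \eqref{conv},
$$|\partial T(w)|\le C|w|\,(1+|w|-k)^{-5/4}\,\Psi^{1/q}\le C\Psi^{1/q},$$
and $\Psi$ may be replaced by $\Psi_g$ if only $g$ and $\bar g$ are involved. If $|w|\le k$, then $\partial T(w)$ is a bounded constant. For a single entry and $k\le4$, the only non-zero constants are $\partial_g\bar\partial_gT(\bar\imath i)=1$ and $\partial_g^2\bar\partial_g^2T((\bar\imath i)^2)=4$. Both assertions now follow from the chain rule.
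\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Choose $\eps_N\to0$ so slowly that
$$\eps_N^{-4}\,\E\big[|\xi|^4;\,|\xi|>\eps_N\sqrt\nu\big]\to0,$$
and replace each entry $g$ by $g1_{\{|g|\le\eps_N\}}$. With probability tending to $1$ no entry changes. The moments of order at most four change by $o(\nu^{-2})$, and now $\E|g|^5=o(\nu^{-2})$.

Let each entry, independently, have this truncated law with probability $\theta$ and the Gaussian law otherwise. Let $f(\theta)$ be the resulting expectation of $F$. Then $f'(\theta)$ is the sum, over the $p\nu^2$ entries $g$, of the change in $\E F$ when the law of $g$ is switched from Gaussian to truncated. We expand $F$ at $g=0$ to fourth order. By \eqref{hyp} and Lemma \ref{derivatives}, the orders one and two and the remainder contribute $o(1)$ in total.

Let $F_3$ be a third derivative in $g,\bar g$, evaluated at $g=0$. The function $F$ is unchanged if we negate the row of $g$. It is also unchanged if we negate the column of $g$ in all of $Y_1,\dots,Y_p$. So $F_3$ is odd under each operation.

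Let $\mathsf R$ be integration over the other entries of that row against their law minus the law of their negatives. Define $\mathsf C$ in the same way for the column. Then $\E F_3=\frac14\E\,\mathsf{RC}F_3$. For a single entry $g'$, Taylor's formula gives $|\E\varphi(g')-\E\varphi(-g')|\le CN^{-3/2}\|\varphi\|_{C^3}$. Negating the $O(N)$ entries one at a time, we see that each of $\mathsf R$ and $\mathsf C$ gains a factor $CN^{-1/2}$ at the cost of three derivatives. They act on disjoint sets of entries, so $|\E F_3|\le C/N$. The third order therefore contributes $O(N^2\cdot N^{-3/2}\cdot N^{-1})=o(1)$.

In the fourth order terms we may evaluate the derivatives at the actual value of $g$, at a total cost $O(N^{-1/2})$. On $\{\Psi\le2\}$ we have $\nu^{-2}\sum_g\Psi_g^{1/q}\le CN^{-1/q}$. So by Lemma \ref{derivatives} only $\partial_g^2\bar\partial_g^2F$ survives, and its coefficient is $(\kappa+o(1))/(4\nu^2)$. Thus
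$$f'(\theta)=\kappa\sum_i\big(\ii b_i-\tfrac12a_i^2\big)f(\theta)+o(1),$$
uniformly in $\theta$. This proves the assertion with $F$ in place of $e^{\ii S}$. Taking $S=0$ and using Lemma \ref{psi}, we see that $\E\chi_0(\Psi)\to1$ for both laws. Hence the cutoff may be removed.
\end{proof}

\section{The Proof of Theorem \ref{mt}}

\noindent\emph{Part (1).} Passing to a subsequence, we may assume that the law of $(\zeta_{P_1},\dots,\zeta_{P_n})$ does not depend on $N$. In Notation \ref{family} take the words of the patterns together with their reversals. By Lemma \ref{ident}, Propositions \ref{clt} and \ref{compare} apply to every real linear combination of the real and imaginary parts of the $\mathsf S_{P_a}$.

The pairing $\la\cdot,\cdot\ra$ vanishes between words of inequivalent patterns. So Proposition \ref{clt} gives independent standard Gaussian limits when $\xi$ is Gaussian. Proposition \ref{compare} then adds $\kappa$ to the variance of $T(\bar\imath i)$ and to the mean of $T((\bar\imath i)^2)$. This is the law of the $\zeta_P$.

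\medskip\noindent\emph{Part (2).} We have $T((\bar11)^m)=T((1\bar1)^m)$, so we may replace $Y_1$ by $Y_1^*$. Passing to a subsequence, we may therefore assume that $M\ge N$ and $d_N\ge2\delta\ell\log N$ for some $\delta>0$. Put
$$U=\frac{X_1-1-c}{\sqrt c},\qquad\Lambda=\|C_\ell(U)\|,\qquad
x_k=\ell^{-1}\big\|W((\bar11)^{k\ell})\big\|_4 .$$
We claim that
\begin{equation}\label{outlier}
\liminf_N\PP(\Lambda>A)>0\qquad\text{for every }A\ge2 .
\end{equation}

Fix $k\ge1$. By \eqref{prod} and \eqref{tail}, $x_k^4$ is a constant plus a combination of the $T((\bar11)^m)$, $m\le4k\ell$, with coefficients $O(1/\ell)$. For Gaussian entries $x_k$ is tight, as in Lemma \ref{fixedtime}. By Proposition \ref{compare}, $x_k$ is then tight for general entries too, with the same subsequential limits in law.

For Gaussian entries, let $\lambda_{\max}$ be the largest eigenvalue of $X_1$. Johansson's theorem \cite{joh} (see also \cite{jst}) says that $N^{2/3}(\lambda_{\max}-(1+\sqrt c)^2)$ converges in law to a positive multiple of the Tracy--Widom distribution $F_2$, whose support is unbounded above. Define $y$ by $e^{y/2}=2A+2$. With probability at least some $\pi_0>0$, the matrix $U$ has an eigenvalue $2\cosh\phi$ with $\phi\ge y/\ell$. Since $S_m(2\cosh\phi)\ge\frac m4e^{m\phi/2}$, on this event $x_k\ge\frac14(2A+2)^k$ for every $k\ge1$. So for general entries and every fixed $k\ge1$,
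$$\liminf_N\PP\big(x_k>\tfrac18(2A+2)^k\big)\ge\pi_0 .$$

On the other hand, the matrices $W_m=c^{-m/2}\Pi_m(X_1)$ satisfy $W_{m+\ell}+W_{m-\ell}=C_\ell(U)W_m$ for $m\ge\ell$. Thus $x_{k+1}\le\Lambda x_k+x_{k-1}$, and $x_0\le1$. If $\Lambda\le A$, this gives $x_k\le(A+1)^k(1+x_1)$. By tightness we can choose $k$ with $\limsup_N\PP(1+x_1>2^k/8)\le\pi_0/2$, and \eqref{outlier} follows.

Finally take $m=k\ell\le d_N$ with $k$ even and $k\sim\delta\log N$. We have $C_m\ge-2$ on $\mathbb R$, $C_m=C_k\circ C_\ell$, and $C_k(x)\ge(|x|/2)^k$ for $|x|\ge2$. Since $c\ge1$, on the event $\{\Lambda>A\}$ we get
$$c^{-m/2}\Tr\Gamma_m(X_1)\ge\Tr C_m(U)\ge(A/2)^k-2N .$$
Choose $A$ with $\delta\log(A/2)\ge3$. Then the right side exceeds $N^2$, and by \eqref{outlier} the normalized traces are not tight. \qed

\section{The Case of Real Entries}

The condition $\E\xi^2=0$ keeps us in the complex symmetry class studied in \cite{kms}. For real entries the formulas of Lemma \ref{calculus} acquire further terms involving transposes, which change the limiting means and variances. We expect the same threshold in that case, but the proof of Proposition \ref{apriori} does not cover these terms, and we leave it open.

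\end{document}
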